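# A normal form for ultrametric spaces: Krasner's problem and the classification of homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every ultrametric space has coordinates in which it is cut out of a Hahn product by conditions on germs. No separability or completeness is assumed. This identifies the isometry groups of all ultrametric spaces as explicit generalized wreath products, solving Krasner's problem of 1956 in general. It also gives a list of all homogeneous ultrametric spaces, and we determine their exact number for every degree function. As applications, we classify the two-point homogeneous real trees. We also answer the two problems posed by Delhommé, Laflamme, Pouzet and Sauer.

## 1. Introduction

### 1.1 What was known

An ultrametric space is *homogeneous* if its isometry group is transitive. By Delhommé, Laflamme, Pouzet and Sauer [DLPS], every isometry between finite subsets then extends to the whole space.

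Homogeneous ultrametric spaces have been classified when they are spherically complete (Feĭnberg, see [DLPS]; see also [PR]), countable [DLPS07], or Polish [DLPS]. In each of these classes the branching numbers determine the space. For suitable distance sets, [DLPS] constructs $\aleph_1$ homogeneous spaces with the same branching numbers, and judges a simple characterization in arbitrary cardinality to be unlikely.

In 1956 Krasner asked for a characterization of the isometry groups of ultrametric spaces. As explained in [CMM], the problem is understood as asking for the right notion of generalized wreath product. Feĭnberg treated compact spaces, and Feĭnberg and Nosova treated spherically complete spaces (see [CMM]), using Holland's wreath products [Ho]. Malicki [Ma] treated a class of Polish spaces. In 2025 Camerlo, Marcone and Motto Ros [CMM] solved the problem for all Polish spaces.

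We settle both questions for arbitrary spaces. Embeddings into Hahn products are classical. The new point is that the embedding can be chosen so that its image is described exactly, by a separate condition at each scale.

We work in ZFC. Spaces are nonempty, and cardinals are initial ordinals.

### 1.2 Homogeneous spaces

A *word* is an ordinal-valued function $f$ on $(0,\infty)$ whose support $\{r:f(r)\ne0\}$ contains no infinite increasing sequence. The support is therefore countable, and for each $b\in(0,\infty]$ the word vanishes on some interval $(a,b)$. Words carry the ultrametric
$$\rho(f,h)=\max\{r:f(r)\neq h(r)\},\qquad \rho(f,f)=0 .$$
For $c\ge0$, two words have the same *germ* $[f]_c$ at $c$ if they agree on some interval $(c,c+\varepsilon)$. Changing finitely many values of a word changes none of its germs.

The *degree function* of a homogeneous space assigns to $r>0$ the number $s(r)\geq1$ of open $r$-balls in a closed $r$-ball. The set of nonzero distances is $V=\{r:s(r)\ge2\}$.

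Let $s$ be any function from $(0,\infty)$ to nonzero cardinals. The Hahn product $H(s)$ is the set of words with $f(r)<s(r)$ for all $r$. Let $\Gamma_c$ be the set of nonzero germs at $c$ of members of $H(s)$, and put $\Gamma=\bigsqcup_{c\ge0}\Gamma_c$. For $A\subseteq\Gamma$, define
$$H(s,A)=\{f\in H(s):\text{ every nonzero germ of $f$ belongs to }A\}.$$

**Theorem A.**

1. Up to isometry, the homogeneous ultrametric spaces with degree function $s$ are exactly the spaces $H(s,A)$, where $A$ is an arbitrary subset of $\Gamma$.
2. The completion of $H(s,A)$ is $H(s,A\cup\Gamma_0)$.
3. $H(s,A)$ and $H(s,A')$ are isometric if and only if, for every $c\ge0$, there is $b>c$ such that their subspaces of words supported in $(c,b)$ are isometric.

The previously classified spaces arise from $A=\Gamma$, $A=\varnothing$ and $A=\Gamma_0$. The construction of [DLPS] from ideals of supports does not give all the others, because it always yields abelian groups with invariant metrics. For example, let $s=2$ on $\{1/n:n\geq1\}$ and $s=1$ elsewhere, and omit just one germ. The resulting space is a proper co-countable subset of its uncountable completion, so it is not such a group.

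Different sets $A$ can give isometric spaces, but there are as many isometry types as sets $A$. Put $\lambda_c=\min_{b>c}\sup_{c<r<b}s(r)$. Note that $\Gamma_c=\varnothing$ when $\lambda_c=1$.

**Theorem B.** If $\lambda_c\ge2$, then $|\Gamma_c|=\lambda_c^{\aleph_0}$. There are exactly $2^{|\Gamma|}$ isometry types of homogeneous ultrametric spaces with degree function $s$. Exactly $2^{|\Gamma\setminus\Gamma_0|}$ of them are complete. If $\inf V=0$, the complete ones have exactly $2^{|\Gamma\setminus\Gamma_0|}$ isometry groups up to abstract isomorphism.

In particular, the degree function determines the space if $V$ is well-ordered. In every other case it is shared by at least $2^{2^{\aleph_0}}$ homogeneous spaces.

### 1.3 Arbitrary spaces and their groups

A *datum* $(Y,N,A)$ consists of:

- a set $Y$ with a pseudo-ultrametric $e$;
- nonzero cardinals $N(y,r)$, for $y\in Y$ and $r>0$;
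- sets $A(y,r)$ of germs at $r$, for $y\in Y$ and $r\ge0$. These may or may not contain the zero germ.

We require:

**(D1)** If $e(y,y')<r$, then $N(y,r)=N(y',r)$ and $A(y,r)=A(y',r)$.

**(D2)** If $e(y,y')=r$, then $A(y,r)$ and $A(y',r)$ are equal or disjoint. They are disjoint if $r=0$ and $y\ne y'$.

Let $S(Y,N,A)$ be the set of pairs $(y,f)$, with $y\in Y$ and $f$ a word, such that
$$f(r)<N(y,r)\ \text{ for all } r>0,\qquad [f]_r\in A(y,r)\ \text{ for all } r\ge0 .$$
We consider only data for which this set is nonempty. We give it the distance $\max\{e(y,y'),\rho(f,f')\}$, which is an ultrametric by (D2).

The pairs $\delta(y,r)=(\{y':e(y,y')<r\},r)$, for $r>0$, form a tree $\Delta$. By (D1), $N(y,r)$ depends only on $\delta=\delta(y,r)$, and we denote it by $N_\delta$. The *wreath product*
$$W(Y,N,A)=\operatorname{Wr}^A_{\delta\in\Delta}\operatorname{Sym}(N_\delta)$$
consists of the permutations $(y,f)\mapsto(y,f^*)$ of $S(Y,N,A)$ that have the usual triangular form
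$$f^*(r)=\sigma_{\delta(y,r),\,f|_{(r,\infty)}}\bigl(f(r)\bigr),\qquad \sigma_{\delta,\,\cdot}\in\operatorname{Sym}(N_\delta).$$
The group acts trivially on $Y$, which only supplies the index tree. When $Y$ is a point and all germs are allowed, this is Holland's wreath product over a chain.

**Theorem C.**

1. Every ultrametric space $X$ is isometric to some $S(Y,N,A)$, where $Y=X/\operatorname{Iso}(X)$, by an isometry that identifies $\operatorname{Iso}(X)$ with $W(Y,N,A)$.
2. For every datum, $W(Y,N,A)$ is the group of all isometries of $S(Y,N,A)$ that preserve the first coordinate. It is transitive on each nonempty fibre over $Y$.
3. A group is isomorphic to the isometry group of an ultrametric space if and only if it is isomorphic to some $W(Y,N,A)$.

Section 2 contains the main construction. Sections 3–5 prove Theorems A–C. Section 6 treats real trees, and Section 7 answers the two problems of [DLPS].

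## 2. Coherent identification of balls

Fix an ultrametric space $(X,d)$ and let $G=\operatorname{Iso}(X)$. A *ball* is a set of one of the forms
$$B(x,r)=\{z:d(x,z)<r\}\quad(0<r\le\infty),\qquad B[x,r]=\{z:d(x,z)\le r\}\quad(0\le r<\infty).$$
Equivalently, it is a nonempty set $B$ such that $x,y\in B$ and $d(x,z)\le d(x,y)$ imply $z\in B$. Balls that meet are nested. Nonempty intersections of balls are balls, and so are unions of nonempty chains of balls.

Call $B$ and $gB$ *conjugate* for $g\in G$. Conjugate balls that meet are equal.

**Theorem 2.1.** One can choose a point $p(B)$ in every ball $B$, and a bijection $\tau_{CB}:B\to C$ induced by an element of $G$ for all conjugate balls $B,C$, so that:

- **(a)** $\tau_{DC}\tau_{CB}=\tau_{DB}$ and $\tau_{CB}(p(B))=p(C)$.
- **(b)** If $B'\subseteq B$ is a ball and $C'=\tau_{CB}(B')$, then $\tau_{CB}|_{B'}=\tau_{C'B'}$.
- **(c)** If $B'$ is a ball and $p(B)\in B'\subseteq B$, then $p(B')=p(B)$.

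Similar systems of maps define the strongly homogeneous trees of set theory. Here the tree of balls need not be well-founded in either direction, so there is no induction on levels. We define instead a transfinite procedure for descending to a smaller ball, and show that it forgets its starting point. The use of a well-ordering to select base points is familiar from Hahn-type embedding theorems such as those in [Ho, DLPS].

*Proof.* **Charts.** Well-order a set of representatives of the $G$-orbits on $X$. For a ball $B$, let $o(B)$ be the least representative whose orbit meets $B$. Call $B$ a *model* if $o(B)\in B$. Every ball is conjugate to exactly one model. If $M$ is a model and $M'$ is a ball with $o(M)\in M'\subseteq M$, then $o(M')=o(M)$, so $M'$ is a model.

A *chart* of $B$ is a map $\varphi=g|_M$, where $M$ is a model, $g\in G$ and $gM=B$. Its *centre* is $p(\varphi)=\varphi(o(M))$. The group $G$ acts on charts by composition. We use three operations on charts, each of which commutes with this action.

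*Restriction.* If $C$ is a ball with $p(\varphi)\in C\subseteq\operatorname{im}\varphi$, let $\varphi|C$ be the restriction of $\varphi$ to $\varphi^{-1}(C)$. This is a chart of $C$ with the same centre.

*Step.* Fix a chart $\chi_D$ of every ball $D$. For a ball $D\subseteq\operatorname{im}\varphi$, put
$$\varphi*D=\varphi\circ\chi_{\varphi^{-1}(D)} .$$
This is a chart of $D$. Whenever $\varphi|C$ is defined and $D\subseteq C$, we have $(\varphi|C)*D=\varphi*D$.

*Limit.* A *nest* is a sequence $(\varphi_\alpha)$ of charts, of limit ordinal length, whose images strictly decrease and have nonempty intersection. Two nests are equivalent if they have a common tail after reindexing.

Suppose $g\in G$ fixes the equivalence class of a nest. Then $g\varphi_\alpha=\varphi_\beta$ for some $\alpha,\beta$. The images of $\varphi_\alpha$ and $\varphi_\beta$ are conjugate and nested, hence equal. So $\alpha=\beta$, and $g$ is the identity on $\operatorname{im}\varphi_\alpha$. In particular, $g$ fixes every chart of the intersection.

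Choose one class in each $G$-orbit of classes, choose a chart of its intersection, and transport this choice by $G$. By the previous paragraph this is well defined. We obtain a chart $\lim\varphi_\alpha$ of $\bigcap\operatorname{im}\varphi_\alpha$. It depends only on the class of the nest, and $\lim g\varphi_\alpha=g\lim\varphi_\alpha$.

**Descent.** Let $\varphi$ be a chart and $C\subseteq\operatorname{im}\varphi$ a ball. Start with $\varphi_0=\varphi$, and apply $\lim$ at limit stages.

If $p(\varphi_\alpha)\notin C$, let $D$ be the largest ball that contains $C$ and omits $p(\varphi_\alpha)$. Explicitly, $D=B(x,d(x,p(\varphi_\alpha)))$ for any $x\in C$. Put $\varphi_{\alpha+1}=\varphi_\alpha*D$.

The images contain $C$ and strictly decrease, so at some stage $p(\varphi_\alpha)\in C$. We stop there and define
$$\varphi\downarrow C=\varphi_\alpha|C .$$
By construction,
$$g(\varphi\downarrow C)=(g\varphi)\downarrow gC\qquad(g\in G).\tag{1}$$
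We claim that for balls $C\subseteq B\subseteq\operatorname{im}\varphi$,
$$(\varphi\downarrow B)\downarrow C=\varphi\downarrow C.\tag{2}$$

As long as the current centre is outside $B$, the largest ball containing $C$ and omitting the centre also contains $B$. So the descents from $\varphi$ to $B$ and to $C$ agree up to and including the stage $\alpha$ at which the first one stops. Put $\psi=\varphi_\alpha|B=\varphi\downarrow B$.

If $p(\psi)\in C$, both sides of (2) equal $\varphi_\alpha|C$. Otherwise, the largest ball $D$ containing $C$ and omitting $p(\psi)$ lies inside $B$. The descent $(\psi_\beta)$ from $\psi$ to $C$ therefore satisfies
$$\psi_1=\psi*D=\varphi_\alpha*D=\varphi_{\alpha+1}.$$
Since limits depend only on tails, induction gives $\psi_\beta=\varphi_{\alpha+\beta}$ for all $\beta\ge1$ until both descents stop. This proves (2).

**Conclusion.** The ball $X$ is a model. Define
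$$\varphi_B=\mathrm{id}_X\downarrow B,\qquad p(B)=p(\varphi_B),\qquad \tau_{CB}=\varphi_C\varphi_B^{-1}.$$
Then (a) is immediate. By (2), $\varphi_{B'}=\varphi_B\downarrow B'$ for $B'\subseteq B$, and this gives (c).

For (b), extend $\tau_{CB}$ to $g\in G$, so that $g\varphi_B=\varphi_C$. By (1) and (2),
$$g\varphi_{B'}=g(\varphi_B\downarrow B')=\varphi_C\downarrow C'=\varphi_{C'}.$$
Thus $g|_{B'}=\tau_{C'B'}$. ∎

## 3. Proof of Theorem C

### 3.1 The wreath product: part (2)

Write $S=S(Y,N,A)$ and $W=W(Y,N,A)$.

**Elements of $W$ are isometries.** Take $(y,f)$ and $(y',f')$ at distance $r>0$. At each coordinate $t>r$, an element of $W$ applies the same permutation to the same value, so the images agree there. If $e(y,y')=r$, the images are therefore at distance $r$. If $e(y,y')<r$, then at coordinate $r$ the same permutation is applied to different values. The distance is again $r$.

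**Isometries preserving the first coordinate lie in $W$.** Let $g$ be such an isometry. Fix $\delta=\delta(y,r)$ and $f|_{(r,\infty)}$, where $(y,f)\in S$. The points of $S$ with these two parameters are the points of one closed $r$-ball that lie over $\{y':e(y,y')<r\}$. They split into open $r$-balls according to their value at $r$. Every value below $N_\delta$ occurs, since changing one value changes no germ.

The map $g$ sends this family of open balls bijectively onto the corresponding family at $g(y,f)$. This bijection is the required permutation $\sigma_{\delta,f|_{(r,\infty)}}$.

**Transitivity on fibres.** Let $(y,f),(y,f')\in S$. Define $T(y,f)=(y,f')$. For $(z,h)\in S$ at distance $r>0$ from $(y,f)$, define $T(z,h)=(z,h')$ as follows:

- $h'=f'$ on $(r,\infty)$, and $h'=h$ on $(0,r)$.
- If $e(y,z)<r$, then $h'(r)$ is the image of $h(r)$ under the permutation exchanging $f(r)$ and $f'(r)$.
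- If $e(y,z)=r$, then $h'(r)=h(r)$.

By (D1), $(z,h')$ satisfies all conditions for membership in $S$, except possibly the germ condition at $r$. The sets $A(y,r)$ and $A(z,r)$ share the germ $[f]_r=[h]_r$, so they are equal by (D1) and (D2). Hence $[h']_r=[f']_r\in A(z,r)$, and $(z,h')\in S$.

The distance from $(z,h')$ to $(y,f')$ is $r$. Exchanging the roles of $f$ and $f'$ therefore gives the inverse of $T$.

If two points have different distances from $(y,f)$, their mutual distance is the larger one, and $T$ preserves it. Now suppose $(z,h)$ and $(z_1,h_1)$ are both at distance $r$ from $(y,f)$. Their words agree above $r$, both before and after applying $T$. If $e(z,z_1)=r$, their distance remains $r$. If $e(z,z_1)<r$, the same permutation is applied to $h(r)$ and $h_1(r)$, so $\rho(h,h_1)$ is preserved. Thus $T$ is an isometry, and $T\in W$. ∎

### 3.2 The normal form: part (1)

Let $Y=X/G$, with $e(y,y')=\inf\{d(x,x'):x\in y,\ x'\in y'\}$. The infimum is unchanged if $x\in y$ is held fixed. It follows that $e$ is a pseudo-ultrametric, and that
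$$e(Gx,Gx')<r\iff B(x,r)\text{ and }B(x',r)\text{ are conjugate}.$$
Call the open $r$-balls inside a closed $r$-ball its *$r$-sons*. Let $N(Gx,r)$ be the number of $r$-sons of $B[x,r]$ that are conjugate to $B(x,r)$.

**Coordinates.** Take $p$ and $\tau$ from Theorem 2.1. For each $r>0$, choose one ball $Q$ in each conjugacy class of closed $r$-balls. Number each conjugacy class of $r$-sons of $Q$ bijectively by the ordinals below its cardinality, giving number $0$ to the son containing $p(Q)$. Transport these numberings to the conjugates of $Q$ by $\tau$.

By (a), the maps $\tau$ between closed $r$-balls preserve the numberings, and the son containing the base point always has number $0$. Let $f_x(r)$ be the number of $B(x,r)$ in $B[x,r]$.

Each $f_x$ is a word. Indeed, let $r_0<r_1<\cdots$ and put $U=\bigcup_nB[x,r_n]$. Then $p(U)\in B[x,r_n]$ for some $n$. By (c), $p(B[x,r_{n+1}])=p(U)\in B(x,r_{n+1})$, so $f_x(r_{n+1})=0$.

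Next,
$$d(x,x')=\max\{e(Gx,Gx'),\rho(f_x,f_{x'})\}.\tag{3}$$
To see this, let $r=d(x,x')>0$. Both terms on the right are at most $r$. If the first is smaller than $r$, then $B(x,r)$ and $B(x',r)$ are distinct conjugate $r$-sons of one ball, so $f_x(r)\ne f_{x'}(r)$.

**Splicing.** *If $e(Gx,Gx')<r$, there is $x''\in Gx$ with $f_{x''}=f_x$ on $(0,r)$ and $f_{x''}=f_{x'}$ on $[r,\infty)$.*

Take $x''=\tau_{B(x',r),B(x,r)}(x)$. The second equality holds because $d(x'',x')<r$. For $t<r$, property (b) says that this map restricts to $\tau_{B[x'',t],B[x,t]}$. It therefore preserves the numbering of $t$-sons, which gives the first equality.

**The datum.** Put $A(y,r)=\{[f_x]_r:x\in y\}$.

Suppose some points of $y$ and $y'$ are at distance at most $r$. Applying $G$, every point of either orbit is within distance $r$ of a point of the other. Hence $A(y,r)=A(y',r)$. Together with the definition of $N$, this gives (D1).

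For (D2), suppose that $e(y,y')=r$ and that $A(y,r)$ meets $A(y',r)$. Choose $x\in y$, $x'\in y'$ and $t>r$ with $f_x=f_{x'}$ on $(r,t)$. Splicing at $t$ gives $x''\in y$ with $f_{x''}=f_{x'}$ on $(r,\infty)$. By (3), $d(x'',x')\le r$. So $A(y,r)=A(y',r)$, and $y=y'$ if $r=0$.

**Surjectivity.** By (3), the map $x\mapsto(Gx,f_x)$ embeds $X$ isometrically in $S(Y,N,A)$. Take any $(y,f)\in S(Y,N,A)$, and put
$$b=\sup\{r\ge0:\ f_x=f\text{ on }(0,r)\text{ for some }x\in y\}\in[0,\infty].$$

We first find $x\in y$ with $f_x=f$ on $(0,b)$. This is trivial if $b=0$. Otherwise fix $x_0\in y$, and choose $r\in(0,b)$ such that $f$ and $f_{x_0}$ both vanish on $[r,b)$. Choose $x_1\in y$ with $f_{x_1}=f$ on $(0,r)$. Splicing $f_{x_1}$ on $(0,r)$ with $f_{x_0}$ on $[r,\infty)$ gives the required $x$.

Suppose $b<\infty$. Since $[f]_b\in A(y,b)$, some $x'\in y$ has $f_{x'}=f$ on an interval $(b,b+\varepsilon)$. If $b=0$, this already contradicts the definition of $b$.

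If $b>0$, then $f(b)<N(y,b)$, so we may move $x'$ within $y\cap B[x',b]$ to arrange that $f_{x'}(b)=f(b)$ as well. Splicing $x$ and $x'$ at $b$ gives a point of $y$ whose word agrees with $f$ on $(0,b+\varepsilon)$. This is again a contradiction.

Hence $b=\infty$ and $f=f_x$. Thus $X\cong S(Y,N,A)$, and the fibres are the $G$-orbits. Every isometry preserves the fibres, so $G=W(Y,N,A)$ by part (2). ∎

### 3.3 Realization: part (3)

By part (1), it remains to realize each $W(Y,N,A)$ as a full isometry group.

We first construct rigid, pairwise non-isometric ultrametric spaces $R_\alpha$ of diameter at most $1$, one for each ordinal $\alpha$:

- $R_0$ is a point.
- $R_1=\{0\}\cup\{(2/3)^n:n\ge1\}$, with $d(a,b)=\max(a,b)$ for $a\ne b$. It is rigid because each $a$ has distance $a$ from the rest of the space.
- For $\alpha\ge2$, $R_\alpha$ is the disjoint union of the rescaled spaces $\frac12R_\beta$, $\beta<\alpha$, placed at mutual distance $1$.

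For $\alpha\ge2$, the space $R_\alpha$ has diameter $1$, and its pieces are its open unit balls. Rigidity and pairwise non-isometry follow by induction.

Assign distinct such spaces $R(y)$ to the elements $y\in Y$. Replace each point $(y,f)\in S$ by a copy of $R(y)$. Put the copies replacing distinct points $u,v$ at distance $1+d(u,v)$.

The result is an ultrametric space whose closed unit balls are the copies. By rigidity, its isometries correspond exactly to the isometries of $S$ that preserve the first coordinate. By part (2), its isometry group is isomorphic to $W(Y,N,A)$. ∎

## 4. Proof of Theorem A

**(1)** The space $H(s,A)$ comes from a datum in which $Y$ is a point and all zero germs are allowed. It is homogeneous by Theorem C(2). Its degree function is $s$, since single values can be changed freely.

Conversely, if $X$ is homogeneous, then $Y$ is a point in §3.2 and $N$ is the degree function. By (c), $f_{p(X)}=0$, so all zero germs are allowed. Thus $X$ is isometric to some $H(s,A)$.

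**(2)** A Cauchy sequence in $H(s,A\cup\Gamma_0)$ is eventually constant on each interval $[\varepsilon,\infty)$. Its pointwise limit is a word with allowed germs at all $c>0$. So this space is complete. Replacing a word by zero on $(0,\varepsilon)$ shows that $H(s,A)$ is dense in it.

**(3)** The subspace of words supported in $(c,b)$ is isometric to the quotient of any open $b$-ball by the relation $d\le c$. This proves necessity, and also shows that the subspace is homogeneous.

For sufficiency, iterate the hypothesis, taking suprema at limit stages. This gives a continuous increasing transfinite sequence $0=c_0<c_1<\cdots$ with supremum $\infty$, and isometries $g_\alpha$ between the subspaces supported in $(c_\alpha,c_{\alpha+1})$. By homogeneity we may assume that $g_\alpha(0)=0$.

The support of a word meets only finitely many of the intervals $[c_\alpha,c_{\alpha+1})$. Given $f\in H(s,A)$, apply $g_\alpha$ to its part in each $(c_\alpha,c_{\alpha+1})$, and keep its values at the points $c_\alpha$. The result is a word. Its germ at any point of $[c_\alpha,c_{\alpha+1})$ is a germ of an element in the range of $g_\alpha$, so it lies in $H(s,A')$.

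This map preserves the largest point of disagreement, and the maps $g_\alpha^{-1}$ give its inverse. ∎

## 5. Proof of Theorem B

### 5.1 Many inequivalent sets of germs

There can be as many isometries of $H(s)$ as subsets of $\Gamma$, so counting alone does not suffice. We use a diagonalization in the style of Sierpiński, localized to countable sets as in Shelah's Black Box. Write $\mathfrak c=2^{\aleph_0}$.

**Lemma 5.1.** Suppose $\lambda=\lambda_c\ge2$. There are pairwise disjoint nonempty sets $E_i\subseteq\Gamma_c$, indexed by $i\in\lambda^\omega$, with the following property. If $H(s,A)\cong H(s,A')$ and
$$A\cap\Gamma_c=\bigcup_{i\in I}E_i,\qquad A'\cap\Gamma_c=\bigcup_{i\in J}E_i,$$
then $I=J$.

*Proof.* Fix $b>c$ with $s\le\lambda$ on $(c,b)$. For a germ $u=[f]_c$, let $P(u)$ be the set of values that $f$ takes in every interval $(c,c+\varepsilon)$.

**Constructing tests.** Consider any $A,A'\subseteq\Gamma$, any surjective isometry $g:H(s,A)\to H(s,A')$, and any $i\in\lambda^\omega$.

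The map $g$ induces bijections on $r$-sons. So for $f\in H(s,A)$ and $\xi<s(r)$, there is a unique $\eta(f,r,\xi)<s(r)$ such that changing $f(r)$ to this value makes $(gf)(r)=\xi$.

By closing off in $\omega$ steps, choose countable sets $P\subseteq\lambda$ and $R\subseteq(c,b)$ such that:

- $P$ contains $0$, $1$ and all terms of $i$.
- For each $\xi\in P$, the points $r\in R$ with $s(r)>\xi$ accumulate at $c$.
- If $f\in H(s)$ is $P$-valued with finite support in $R$, then $gf$ is $P$-valued on $(c,b)$. Moreover, $\eta(f,r,\xi)\in P$ for all $r\in R$ and all $\xi\in P$ with $\xi<s(r)$.

List $P$ as $\xi_0,\xi_1,\dots$, repeating each element infinitely often. Choose $r_0>r_1>\cdots\to c$ in $R$ such that $s(r_{3n})>\xi_n$, $s(r_{3n+1})>\xi_n$ and $s(r_{3n+2})>1$.

For $z\in2^\omega$, we define a word $f_z$ supported in $\{r_k:k<\omega\}$. Let $f_{z,k}$ agree with $f_z$ at $r_0,\dots,r_k$ and vanish elsewhere. The recursion is
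$$f_z(r_{3n})=\xi_n,\qquad f_z(r_{3n+1})=\eta(f_{z,3n},r_{3n+1},\xi_n),\qquad f_z(r_{3n+2})=z(n).$$
The words $gf_{z,m}$ with $m\ge k$ agree on $[r_k,\infty)$. Let $h_z$ be their pointwise limit on $(c,\infty)$, extended by zero. It is a word, and $h_z(r_{3n+1})=\xi_n$. The germs $u_z=[f_z]_c$ and $v_z=[h_z]_c$ have three properties.

(i) $P(u_z)=P(v_z)=P$, by construction. In particular, both germs are nonzero.

(ii) The maps $z\mapsto u_z$ and $z\mapsto v_z$ are countable-to-one. Indeed, if $z$ and $z'$ first differ at $n$, then $f_z,f_{z'}$ differ at $r_{3n+2}$, and so do $h_z,h_{z'}$. Also, each of the two families has only finitely many restrictions to any given $[r_k,\infty)$.

(iii) $u_z\in A$ if and only if $v_z\in A'$. Indeed, the balls $B(f_{z,k},r_k)$ of $H(s,A)$ have a common point exactly when $u_z\in A$. Their images under $g$ have a common point exactly when $v_z\in A'$, because all other germs of $h_z$ are allowed.

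Call any pair $\bigl(i,(u_z,v_z)_{z\in2^\omega}\bigr)$ obtained in this way a *$P$-test*. A test is determined by $i\in P^\omega$ and by the restrictions to $(c,b)$ of the countably many words $f_{z,k}$ and $gf_{z,k}$. These restrictions are $P$-valued and countably supported. So for fixed $P$ there are at most $\mathfrak c$ tests, as $A$, $A'$, $g$ and all choices vary.

**Labelling germs.** For each countable $P\subseteq\lambda$, list the $P$-tests in order type at most $\mathfrak c$. For each test in turn, choose $z$ such that neither $u_z$ nor $v_z$ has a label, and give both the label $i$. This is possible by (ii), since fewer than $\mathfrak c$ germs have been labelled for this $P$. By (i), different sets $P$ use disjoint sets of germs.

Let $E_i$ be the set of germs with label $i$. It is nonempty, since the identity of $H(s)$ yields a test with first entry $i$.

Finally, let $g$ be an isometry as in the statement, and let $i\in\lambda^\omega$. Build a test from $g$ and $i$. For some $z$, both $u_z$ and $v_z$ lie in $E_i$. By (iii), $i\in I$ if and only if $i\in J$. ∎

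### 5.2 Counting spaces

Suppose $\lambda_c\ge2$. There are $\lambda_c^{\aleph_0}$ countably supported functions $(c,b)\to\lambda_c$, so $|\Gamma_c|\le\lambda_c^{\aleph_0}$. Lemma 5.1 gives equality.

The lemma places no restriction on the germs allowed at other points. We may therefore apply it independently at all $c$, and obtain $\prod_c2^{|\Gamma_c|}=2^{|\Gamma|}$ pairwise non-isometric spaces. Allowing all of $\Gamma_0$ and using only $c>0$ gives $2^{|\Gamma\setminus\Gamma_0|}$ complete ones. Theorem A supplies the matching upper bounds.

### 5.3 Counting groups

We use Rubin's theorem [Ru] (see also [KK]). A group of homeomorphisms of a Hausdorff space is *locally moving* if every nonempty open set supports a nonidentity element. The theorem says that any isomorphism between two locally moving groups is induced by an equivariant isomorphism of the Boolean algebras of regular open sets.

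Let $X$ be complete and homogeneous, with $\inf V=0$. Exchanging two sons of a small ball shows that $G=\operatorname{Iso}(X)$ is locally moving.

Suppose a nonempty regular open set $U$ is equal to or disjoint from each translate $gU$. Let $x,y\in U$ and $d(x,z)\le d(x,y)$. Then $d(x,z)=d(x,y)$ or $d(y,z)=d(y,x)$. So some isometry fixes one of $x,y$ and sends the other to $z$, and hence $z\in U$. Such sets $U$ are therefore exactly the non-singleton balls.

By completeness, the points of $X$ correspond to the chains of non-singleton balls that meet every conjugacy class of such balls.

An isomorphism between the groups of two such spaces thus gives an equivariant bijection of the spaces that preserves balls. This bijection preserves the relation $d(x,y)\le d(z,w)$, which says that some translate of $\{x,y\}$ lies in the least ball containing $z,w$. So it changes distances by an increasing bijection of $V$.

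There are at most $\mathfrak c$ such bijections. Each abstract group therefore comes from at most $\mathfrak c$ complete homogeneous spaces with degree function $s$. Since $2^{|\Gamma\setminus\Gamma_0|}$ is either $1$ or greater than $\mathfrak c$, Theorem B follows. ∎

## 6. Real trees

A *direction* at a point $x$ of a real tree is a component of the complement of $x$. The *valence* is the number of directions. A tree is *two-point homogeneous* if isometries act transitively on ordered pairs at each given distance.

For each $\kappa\ge3$ there is a unique complete real tree of constant valence $\kappa$ (see [Az]). Azuelos [Az] constructed $\aleph_1$ incomplete two-point homogeneous ones. We determine them all.

Let $s$ be constant, with value $\nu=\kappa-1$ if $\kappa$ is finite and $\nu=\kappa$ otherwise. For $E\subseteq\Gamma_1$, put
$$\widehat E=\Gamma_0\cup\{[f(\cdot/t)]_t:\ [f]_1\in E,\ t>0\}.$$
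Let $T(E)$ be the real tree of closed balls of positive radius in $H(s,\widehat E)$. The distance between $B[f,r]$ and $B[f',r']$ is
$$2\log\max\{r,r',\rho(f,f')\}-\log r-\log r'.$$

**Theorem D.** For $\kappa\ge3$, the two-point homogeneous real trees of valence $\kappa$ are, up to isometry, exactly the trees $T(E)$ with $E\subseteq\Gamma_1$. There are exactly $2^{\kappa^{\aleph_0}}$ of them.

*Proof.* **The trees $T(E)$ are two-point homogeneous.** Each point has one upward direction and $\nu$ downward directions. The ends are the upward end $\infty$ and, by completeness, the points of $H(s,\widehat E)$. This space is homogeneous and invariant under rescaling, so all downward directions are isometric as rooted trees.

It follows that every isometry of the line $L=\{B[0,r]:r>0\}$ extends to $T(E)$. The stabilizer of $\infty$ is transitive on the other ends, and a reflection of $L$ moves $\infty$. So the isometry group is doubly transitive on ends, and hence transitive on parametrized lines. Every segment lies on a line, which gives two-point homogeneity.

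**There are no others.** Let $T$ be two-point homogeneous of valence $\kappa$. All its directions are isometric as rooted trees. So for some fixed $\ell>0$, each contains an initial segment of length $\ell$. By concatenation, each contains a ray.

Fix an end $\infty$ and a height function that increases at unit speed towards it. Let $X$ be the set of other ends. Define $d(x,x')$ as the exponential of the height at which the lines from $x$ and $x'$ to $\infty$ merge. Then $X$ is a complete ultrametric space, and $T$ is its tree of closed balls of positive radius. Open balls correspond to downward directions, so open balls of radii $r,r'$ are similar with ratio $r'/r$.

Fix an open unit ball $U$. For any $o\in X$, the set $X\setminus\{o\}$ is the disjoint union of the $r$-sons of $B[o,r]$ that omit $o$, as $r$ varies. We may therefore identify it with $(0,\infty)\times(\nu\setminus\{0\})\times U$. The distance between $(r,j,u)$ and $(r',j',u')$ is $r\,d(u,u')$ if $(r,j)=(r',j')$, and $\max(r,r')$ otherwise. The distance from $(r,j,u)$ to $o$ is $r$.

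This description does not depend on $o$, so $X$ is homogeneous. Multiplying the first coordinate by $t$ gives a group $\Theta=\{\theta_t:t>0\}$ of dilations fixing $o$.

Now run the proof of Theorem 2.1 with representative $o$, letting $\Theta$ act on charts by conjugation. Both choices in that proof can be made equivariantly:

- A singleton has only one chart, and we take $\chi_X=\mathrm{id}$. On all other balls $\Theta$ acts freely, because it scales diameters. So the charts $\chi_D$ can be chosen $\Theta$-equivariantly.
- If $g\theta_t$ fixes the class of a nest, it preserves the intersection. Either the intersection is a singleton, or $t=1$ and the earlier argument applies. So $\lim$ can be chosen $(G\rtimes\Theta)$-equivariantly.

Number the sons of $B[o,1]$, and use $\theta_r$ to number those of $B[o,r]$. The coordinates of §3.2 then satisfy $f_{\theta_tx}(tr)=f_x(r)$. Hence the set of allowed germs is invariant under rescaling. By completeness and Theorem A(2), $X\cong H(s,\widehat E)$ for some $E$. So $T\cong T(E)$.

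**Counting.** By transitivity on parametrized lines, an isometry $T(E)\to T(E')$ can be adjusted to carry $L$ to $L$ with its parametrization. It then induces an isometry $H(s,\widehat E)\to H(s,\widehat{E'})$. Lemma 5.1 with $c=1$ gives $2^{\kappa^{\aleph_0}}$ isometry types. There are no more, since $|\Gamma_1|=\kappa^{\aleph_0}$. ∎

## 7. The two problems of Delhommé, Laflamme, Pouzet and Sauer

Problem 1 of [DLPS] asks for which join-semilattices $\Lambda$ with $0$ every transitive $\Lambda$-valued ultrametric space has the property that isometries between finite subsets extend.

**Proposition 7.1.** This holds if and only if $\Lambda$ is a chain.

*Proof.* For a chain, the argument of [DLPS] applies, as follows. By induction it suffices to extend an isometry that fixes a nonempty finite set $F$ and sends $a\notin F$ to $a'$. Put $r=\min_{x\in F}d(a,x)$, so that $d(a,a')\le r$. Choose a global isometry $g$ with $ga=a'$. Use $g$ on $B(a,r)$, use $g^{-1}$ on $B(a',r)$ if this is a different ball, and use the identity elsewhere.

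Now suppose $a,b\in\Lambda$ are incomparable. On $\mathbb Z/6$, put $d(2k,2k+1)=a$ and $d(2k+1,2k+2)=b$. Give all other pairs of distinct points distance $a\vee b$. Any two sides of a triangle have join $a\vee b$, so this is an ultrametric.

The isometries $x\mapsto x+2$ and $x\mapsto1-x$ generate a transitive group. Point stabilizers are trivial, since each point has a unique $a$-neighbour and a unique $b$-neighbour. But $d(0,2)=d(0,3)$, so the isometry $0\mapsto0$, $2\mapsto3$ does not extend. ∎

In particular, the remark in [DLPS] that the answer is positive for the four-element Boolean algebra needs an extra hypothesis.

Problem 2 asks whether a space is *spec-homogeneous* whenever similar balls of its nerve are isometric. The nerve consists of the balls that attain their diameter, and similar balls have equal diameter. Spec-homogeneity implies that points with the same spectrum $\{d(x,y):y\in X\}$ lie in the same orbit. The next result therefore gives a negative answer.

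**Proposition 7.2.** There is a non-homogeneous ultrametric space in which every point has spectrum $[0,1]$ and closed balls of equal radius are isometric.

*Proof.* Consider functions $f:(0,1]\to\{0,1\}$ that, for each $t$, are constant on some interval $(t-\varepsilon,t]$. Two distinct such functions have a largest point of disagreement, which we take as their distance. Call $t$ *bad* for $f$ if $t$ is irrational, $f(t)=1$, and $f=0$ on some interval $(t,t+\varepsilon)$. Let $M$ consist of the functions with finitely many bad points.

If $f,h\in M$, the function equal to $h$ on $(0,r]$ and to $f$ on $(r,1]$ lies in $M$. This gives the assertions about spectra and closed balls.

Suppose an isometry $g$ sends the constant function $f_0=0$ to the constant function $1$. We construct $1=t_0>t_1>\cdots>1/2$ and step functions $f_n\in M$ such that
$$f_n=n\bmod 2\ \text{ on }(0,t_n],\qquad gf_n=1-f_n\ \text{ on }[t_n,1].$$
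Given $f_n$, choose $t_{n+1}\in(1/2,t_n)$ such that $gf_n$ is constant on $[t_{n+1},t_n]$. Take it rational if $n+1$ is odd, and irrational if $n+1$ is even. Obtain $f_{n+1}$ by changing the value of $f_n$ on $(0,t_{n+1}]$. Since $d(gf_n,gf_{n+1})=t_{n+1}$, the displayed conditions hold for $n+1$.

Let $c=\lim t_n$. Let $f$ be the pointwise limit of the $f_n$ on $(c,1]$, extended by zero. It has no bad points, so $f\in M$. Since $d(f,f_n)<t_n$ for all $n$, we have $gf=1-f$ on $(c,1]$. Thus $t_2,t_4,\dots$ are all bad for $gf$, a contradiction. ∎
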